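\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\s{\sigma}
\def\t{\tau}
\def\l{\lambda}
\def\fa{\mathfrak a}
\def\bS{\mathbb S}
\def\tbS{\tilde{\mathbb S}}
\def\bJ{\mathbb J}
\def\co{\mathcal O}
\def\cp{\mathcal P}
\def\tW{\tilde W}
\def\hW{\hat W}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[]{Short proofs of two dimension formulas for affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine Deligne-Lusztig varieties, folded galleries, class polynomials}

\begin{abstract}
X.~He proved the ``dimension=degree'' theorem for affine Deligne-Lusztig
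varieties and deduced from it the dimension formula conjectured by G\"ortz,
Haines, Kottwitz and Reuman. We give short, mutually independent proofs of both
results. The main new point is a count of the folds of a path in the apartment.
It gives the upper bound in the conjecture, defect included, without the
dimension formula in the affine Grassmannian. The conjecture then follows from
Lang's theorem and Euclidean geometry, with no use of minimal length elements,
class polynomials or case analysis.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} By Lang's theorem, the classical Deligne-Lusztig variety attached
to a Weyl group element $w$ has dimension $\ell(w)$. Its analog for a loop group
$G(L)$ with Frobenius $\s$ and Iwahori subgroup $I$ is
$$X_w(b)=\{gI\in G(L)/I;\ g^{-1}b\s(g)\in I\dot wI\},$$
where $b\in G(L)$ and $w$ lies in the Iwahori-Weyl group. This variety is often
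empty, and its dimension is much harder to find.

He \cite{He14} obtained two formulas for it. The first is the
``dimension=degree'' theorem \cite[Theorem 6.1]{He14}, which expresses
$\dim X_w(b)$ through class polynomials for all $w$ and $b$. The second
\cite[Corollary 12.2]{He14} had been conjectured by G\"ortz, Haines, Kottwitz
and Reuman \cite[Conjecture 1.1.3]{GHKR}. It says that for $b$ basic and $w$ in
the lowest two-sided cell, a nonempty $X_w(b)$ has dimension
$$\tfrac12\bigl(\ell(w)+\ell(\eta(w))-\df(b)\bigr).$$
These are Theorems \ref{degree} and \ref{main} below.

\subsection{} In \cite{He14}, the first formula rests on the structure theory of
minimal length elements and straight conjugacy classes \cite{HN}, and on the
$P$-alcove theorem \cite{GHKR}, \cite{GHN}. The second formula uses the first
and needs more. Its upper bound is reduced, by a long analysis of partial
conjugation, to the dimension formula in the affine Grassmannian. That formula
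requires the reduction to superbasic elements \cite{GHKR1} and Viehmann's
solution of the superbasic case \cite{Vi}. The lower bound uses the theorem of
He and Yang \cite{HY} on elements with finite Coxeter part. The later accounts
\cite{He16} and \cite{He21} also obtain the upper bound from the affine
Grassmannian.

\subsection{} Our proof of the second formula uses none of these results. For
basic $b$, Lang's theorem turns the problem into finding the largest number of
folds in a closed folded gallery of type $w$. We draw such a gallery as a path
and follow two Weyl chambers along it. One contains the position, seen from the
barycentre of the base alcove. The other contains the velocity. The distance
between them drops at each fold, and also whenever the first chamber changes.
As the path is closed, the total drop is at most $\ell(\eta(w))$, and the first
chamber changes at least $\df(b)$ times. This is the upper bound (Section 5).

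The number of folds behaves like the degree of a trace on the Hecke algebra, and
this gives the lower bound (Section 6). The argument allows any action of $\s$
on the Dynkin diagram, and it also gives the criterion for nonemptiness. These
two complements were known \cite{He16}, \cite{GHKR}, \cite{GHN}.

\subsection{} For the first formula we keep He's induction, which takes a few
lines, and replace the proof of its initial case, where the work lies. We find a
point of the closed base alcove on an axis of $w\s$ by minimizing a distance,
and prove Lang's theorem directly for the parahoric subgroup of that point
(Section 2). Straight conjugacy classes and $P$-alcoves do not appear. From
\cite{HN} we take only the construction of the class polynomials, which is
needed to state the theorem. Sections 4--7 do not depend on Sections 2 and 3.

\subsection{} Several ideas are borrowed. Lemma \ref{axis} is a discrete form of
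the gradient flow argument of He and Nie \cite{HN}. Lemma \ref{lang} uses
successive approximation, as does the $P$-alcove theorem. For split groups,
Proposition \ref{count} is in \cite[\S 11.3]{GHKR}. That a fold moves the
direction of a gallery monotonically is familiar from \cite[\S 7]{Lu} and
\cite{GL}. Folded galleries are applied to affine Deligne-Lusztig varieties in
\cite{MST}, structure constants of the Hecke algebra in \cite{Sch}, and formal
traces related to our function $D$ appear in \cite{HS}. In Section 6, the route
from $w$ to an element with finite Coxeter part is a shortened version of the
one in \cite{GH} and \cite[Propositions 11.5 and 11.6]{He14}. To our knowledge,
the derivation of the upper bound in Section 5 is new.

\section{The group and its apartment}

\subsection{} We keep the standing assumptions of \cite{He14}. Let
$F=\mathbb F_q((\epsilon))$, let $L=\bar{\mathbb F}_q((\epsilon))$, and let $\s$
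be the Frobenius of $L/F$. Let $G$ be a quasi-split, tamely ramified adjoint
group over $F$, with $|\pi_1(G)|$ prime to $q$. Fix a $\s$-stable apartment of
$G_L$, a $\s$-stable alcove $\fa$ in it, and a $\s$-fixed special vertex of
$\fa$. Let $I$ be the Iwahori subgroup of $\fa$ and $\tW$ the Iwahori-Weyl
group. We put $\dim\emptyset=\deg 0=-\infty$.

\subsection{} With the special vertex as origin, the apartment is a Euclidean
space $V$, on which $\s$ acts by a linear isometry $\d$. The walls are the
hyperplanes $\a=k$, where $k\in\mathbb Z$ and $\a$ runs over a reduced root
system $\Sigma$. We take as dominant the open Weyl chamber $C$ containing $\fa$.
Let $W$ be the Weyl group, $\bS$ its set of simple reflections, $\a_s$ the simple
roots, $w_0$ the longest element and $2\rho$ the sum of the positive roots. Let
$n=\dim V^\d$ be the number of $\d$-orbits on $\bS$, and let $e$ be the
barycentre of $\fa$.

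Let $(W_a,\tbS)$ be the affine Weyl group. Write $t^\l$ for the translation by
$\l$, and let $\hW$ be generated by $W$ and the translations by all coweights of
$\Sigma$. Then $W_a\subseteq\tW\subseteq\hW=W_a\rtimes\hat\Omega$, where
$\hat\Omega$ is the stabilizer of $\fa$. The length $\ell(w)$ counts the walls
between $\fa$ and $w\fa$. We write $\d(w)=\d w\d^{-1}$, and $\bar g$ for the
linear part of an affine map $g$.

\subsection{}\label{kott} By Kottwitz \cite[4.13]{Ko}, the $\s$-conjugacy class
of $b\in G(L)$ is determined by the pair $f(b)=(\nu_b,\kappa(b))$ consisting of
its dominant Newton point and its Kottwitz point. For $w\in\tW$ put
$f(w)=f(\dot w)$. The Newton point of $\dot w$ is the dominant conjugate of
$\lim_N (w\d)^N(p)/N$, for any $p\in V$. In particular, if $w\in W_a\t$ with
$\ell(\t)=0$, then every basic $b$ with $\kappa(b)=\kappa(w)$ is $\s$-conjugate
to $\dot\t$.

The $\s$-centralizer $\bJ_b$ is the group of $F$-points of a reductive group,
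and $\df(b)$ is the $F$-rank of $G$ minus the $F$-rank of that group. For
$\t\in\hat\Omega$ and $w\in W_a\t$, put
$$\df(w)=n-\dim V^{\bar\t\d}.$$
This depends only on the $\d$-conjugacy class of the image of $w$ in the abelian
group $\hW/W_a$. If $w\in\tW$, then $\df(w)$ is the defect of the basic element
$\dot\t$. Indeed, the fixed locus of $\t\d$ in $\fa$ is an alcove in the building
of $\bJ_{\dot\t}$ \cite[1.10]{Ti}.

\subsection{}\label{shr} Write $w\in\tW$ as $xt^\mu y$, with $x,y\in W$ and
$w\fa\subseteq xC$. Equivalently, $t^\mu y$ is the shortest element of $Ww$; in
particular $\mu$ is dominant. Put $\eta(w)=\d^{-1}(y)x$. Then
\[\tag{a} x^{-1}(\bar w\d)x=\d(\eta(w))\,\d.\]
For $u\in W$, let $\supp_\d(u)$ be the smallest $\d$-stable $J\subseteq\bS$ with
$u\in W_J$.

Call $w$ {\it shrunken} if $w\fa$ lies in none of the strips $0<\a<1$, for $\a$
a positive root. This is the condition used in \cite{GHKR}, and it describes the
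lowest two-sided cell \cite{Shi}. If $w$ is shrunken, there is a coweight $o$
with
\[\tag{b} \fa\subseteq o-xC,\qquad w\fa\subseteq o+xC.\]
Namely, for $s\in\bS$, let $(x\a_s)(o)$ be $1$ if $x\a_s$ is positive and $0$
otherwise.

\section{Minimal length elements}

\subsection{} Write $w\approx w'$ if $w$ and $w'$ are joined by a sequence of
length-preserving moves $w\mapsto sw\d(s)$ with $s\in\tbS$. Such a move conjugates
the isometry $w\d$ by $s$. We recall the elementary reduction of Deligne and
Lusztig; see \cite[proof of Theorem 1.6]{DL} and \cite[Corollary 2.5.3]{GH}.

\begin{prop}\label{red}
(1) If $w\approx w'$, then $\dim X_w(b)=\dim X_{w'}(b)$.

(2) If $s\in\tbS$ and $\ell(sw\d(s))=\ell(w)-2$, then
$$\dim X_w(b)=1+\max\{\dim X_{sw}(b),\ \dim X_{sw\d(s)}(b)\}.$$
\end{prop}

The aim of this section is the following result.

\begin{thm}\label{min}
Let $w\in\tW$ have minimal length in its $\d$-conjugacy class. Then
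$X_w(b)\ne\emptyset$ if and only if $f(b)=f(w)$. In that case
$\dim X_w(b)=\ell(w)-\<\nu_b,2\rho\>$.
\end{thm}

\begin{lem}\label{axis}
For such $w$, there are $w'\approx w$ and $p\in\bar\fa$ such that the vector
$\nu=w'\d p-p$ is fixed by $\bar w'\d$, and every wall through $p$ is parallel
to $\nu$.
\end{lem}

Proof. Consider the pairs $(\g,p)$ with $\g=w'\d$, $w'\approx w$ and
$p\in\bar\fa$. They form a compact set. Call a pair optimal if it minimizes
$|\g p-p|^2$. The gradient of this function of $p$ is $-2\xi_0$, where
$$\xi_0=(1-\bar\g^{-1})(\g p-p)=(\g p-p)+(\g^{-1}p-p).$$
Put $\xi=\xi_0$ if $\xi_0\ne0$, and $\xi=\g p-p$ otherwise. Fix a point $p$ that
occurs in an optimal pair. Among the finitely many optimal pairs $(\g,p)$, choose
one maximizing the inner product $(\xi,e-p)$.

We claim that $p+\varepsilon\xi\in\bar\fa$ for small $\varepsilon>0$. If not,
$\xi$ points strictly out of $\fa$ across the wall of some $s\in\tbS$ fixing $p$.
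Then $\g p$ or $\g^{-1}p$ lies strictly beyond this wall, so $sw'<w'$ or
$w'\d(s)<w'$. As $w'$ has minimal length, $sw'\d(s)\approx w'$. The pair
$(s\g s,p)$ is optimal and its vector is $\bar s\xi$. But
$(\bar s\xi,e-p)>(\xi,e-p)$, a contradiction.

By the claim and optimality, $\xi_0=0$. So $\nu=\g p-p=\xi$ is fixed by $\bar\g$.
Now replace $p$ by $p+\varepsilon\nu$ for small $\varepsilon>0$. This does not
change $\nu$, and the new point lies on no wall transverse to $\nu$. \qed

\subsection{}\label{ux} By Proposition \ref{red} (1), we may assume that $w'=w$.
Let $W_K$, with $K\subseteq\tbS$, be the stabilizer of $p$ in $W_a$. Write $w=ux$
with $u\in W_K$ and $x$ shortest in $W_Kw$. The same walls pass through $p$ and
through $p+\nu$. Hence $x\d$ sends $p$ to $p+\nu$, its linear part fixes $\nu$,
and it permutes the walls through $p$. None of these walls separates $\fa$ from
$x\fa$. We show that
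\[\tag{a} \ell(u)=\ell(w)-\<\nu_{\dot w},2\rho\>.\]

A wall parallel to $\nu$ and missing $p$ has $p$ and $p+\nu$ on the same side, so
it does not separate $\fa$ from $x\fa$ either. Counting the transverse walls, we
get
$$\ell(x)=\sum_{\a(\nu)>0}
\bigl(\lfloor\a(p+\nu)\rfloor-\lfloor\a(p)\rfloor\bigr).$$
Now $\a(p+\nu)\equiv\a(\bar x\d p)$ modulo $\mathbb Z$, and $\bar x\d$ permutes
the roots in the sum. So the fractional parts cancel, and
$\ell(x)=\sum_{\a(\nu)>0}\a(\nu)=\<\nu_{\dot w},2\rho\>$. This proves (a).

\begin{lem}\label{lang}
Let $\cp\supseteq I$ be the parahoric subgroup of $p$. Every element of
$\cp\dot x$ is $\s$-conjugate to $\dot x$ under $\cp$.
\end{lem}

Proof. Put $\s_x(g)=\dot x\s(g)\dot x^{-1}$. We must bring any $h\in\cp$ to $1$
by an operation $h\mapsto gh\s_x(g)^{-1}$ with $g\in\cp$.

The vector $\nu$ defines a Levi subgroup $M$ of $G(L)$ and two opposite unipotent
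radicals $N^\pm$, all stable under $\s_x$. Let $\cp_r$ ($r\ge0$) be the
Moy-Prasad subgroups at $p$ \cite{MP}. They are normal in $\cp=\cp_0$. Let $M_r$
and $N^\pm_r$ be their intersections with $M$ and $N^\pm$. We have the Iwahori
factorization $\cp_r=N^-_rM_rN^+_r$. It holds for $r=0$ too, because all walls
through $p$ are parallel to $\nu$, so that $\cp$ and $M_0$ have the same reductive
quotient. The map $\s_x$ carries the filtration at $p$ to the filtration at
$p+\nu$. So, labelling $N^\pm$ suitably, there is $c>0$ with
$$\s_x(M_r)=M_r,\qquad \s_x^{-1}(N^+_r)\subseteq N^+_{r+c},\qquad
\s_x(N^-_r)\subseteq N^-_{r+c}.$$

If $h=h'a$ with $h'\in N_0^-M_0$ and $a\in N^+_r$, take $g=\s_x^{-1}(a)$. Then $h$
becomes $gh'\in h'\cp_{r+c}\subseteq N_0^-M_0N^+_{r+c}$. Repeat this. The product
of the elements $g$ converges, and in the limit $h\in N^-_0M_0$.

If $h=am$ with $a\in N^-_r$ and $m\in M_0$, take $g=a^{-1}$. Then $h$ becomes
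$m\s_x(a)\in N^-_{r+c}m$. In the limit $h\in M_0$.

Finally, $\s_x$ is a Frobenius map of the connected pro-algebraic group $M_0$, and
Lang's theorem applies. \qed

\subsection{} We prove Theorem \ref{min}. An element of $I\dot wI$ is
$\s$-conjugate under $I$ to an element of $I\dot w\subseteq\cp\dot x$, hence under
$\cp$ to $\dot x$. With \S\ref{kott}, this gives the first assertion. It also
gives
$$X_w(\dot x)=\bJ_{\dot x}\cdot Y,\qquad\text{where } Y=X_w(\dot x)\cap\cp/I.$$
This union of translates of $Y$ is locally finite, since bounded subsets of
$\bJ_{\dot x}$ are relatively compact and $\bJ_{\dot x}\cap\cp$ is open. So
$\dim X_w(\dot x)=\dim Y$.

Now $\cp/I$ is the flag variety of the reductive quotient of $M_0$. By
\S\ref{ux}, $\s_x$ preserves the Borel subgroup given by $I$. For $g\in M_0$, we
have $gI\in Y$ if and only if $g^{-1}\s_x(g)\in I\dot uI$, because $x$ is shortest
in $W_Kx$. Thus $Y$ is a classical Deligne-Lusztig variety of dimension $\ell(u)$,
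and \S\ref{ux} (a) finishes the proof. \qed

\section{Dimension and degree}

\subsection{}\label{hecke} Put $z=v-v^{-1}$. The Hecke algebra of $\hW$ has the
$\mathbb Z[v,v^{-1}]$-basis $(T_w)$, with $T_uT_w=T_{uw}$ when the lengths add,
and
\[\tag{a} T_uT_s=T_{us}+zT_u\qquad\text{if } s\in\tbS \text{ and } us<u.\]
It contains the Hecke algebra of $\tW$.

For a $\d$-conjugacy class $\co$ of $\tW$, let $\ell(\co)$ be the minimal length in
$\co$ and $f(\co)$ the value of $f$ on $\co$. The class polynomials $f_{w,\co}$
are the coordinates of $T_w$ in the $\d$-twisted cocenter of the Hecke algebra of
$\tW$. They are constructed in \cite{HN} by the following recursion.

(1) If $w$ has minimal length in its class, then $f_{w,\co}$ is $1$ for
$w\in\co$ and $0$ otherwise.

(2) If not, there are $w'\approx w$ and $s\in\tbS$ with
$\ell(sw'\d(s))=\ell(w)-2$, and $f_{w,\co}=zf_{sw',\co}+f_{sw'\d(s),\co}$.

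\begin{thm}\label{degree}
For all $w\in\tW$ and $b\in G(L)$,
$$\dim X_w(b)=\max_{\co;\,f(\co)=f(b)}
\tfrac12\bigl(\ell(w)+\ell(\co)+\deg f_{w,\co}\bigr)-\<\nu_b,2\rho\>.$$
\end{thm}

Proof. Let $R(w)$ be the right side. In case (1), the assertion is Theorem
\ref{min}. In case (2), no leading terms cancel, as all class polynomials lie in
$\mathbb N[z]$. Hence $R(w)=1+\max\{R(sw'),R(sw'\d(s))\}$. By Proposition
\ref{red}, the left side obeys the same rule, and we conclude by induction on
$\ell(w)$. \qed

\section{Folded galleries}

\subsection{}\label{trace} Let $H_+=\sum_{w\in\hW}\mathbb N[z]T_w$, and write
$h\succeq h'$ if $h-h'\in H_+$. By \S\ref{hecke} (a), $H_+$ is closed under
products and $T_uT_w\succeq T_{uw}$. Let $[h:u]$ be the coefficient of $T_u$ in
$h$. For $h\in H_+$, put
$$D(h)=\max_{u\in\hW,\ \omega\in\hat\Omega}\deg\,[T_uh:\omega\d(u)].$$
Clearly $D(zh)=D(h)+1$, and $h\succeq h'$ implies $D(h)\ge D(h')$. Moreover
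\[\tag{a} D(hh')=D(h'\d(h))\qquad\text{for } h,h'\in H_+.\]
Indeed, $[T_uhh':\omega\d(u)]$ is the sum over $u'$ of the terms
$$[T_uh:u']\,[T_{u'}h':\omega\d(u)]
=[T_{u'}h':\omega\d(u)]\,[T_{\omega\d(u)}\d(h):\omega\d(u')],$$
and the right side is a term of $[T_{u'}h'\d(h):\omega\d(u')]$. Using this twice,
we get $D(hh')\le D(h'\d(h))\le D(\d(hh'))=D(hh')$.

\subsection{}\label{gal} Fix a reduced expression $w=s_1\cdots s_l\t$, with
$\ell(\t)=0$. A {\it folded gallery} is a sequence $u_0,\dots,u_l$ in $\hW$ such
that for each $i$, either $u_i=u_{i-1}s_i$, or $u_i=u_{i-1}>u_{i-1}s_i$. A step of
the second kind is a {\it fold}. The gallery is {\it closed} if
$u_l\t=\t\d(u_0)$.

In the definition of $D(T_w)$ we may assume that $u\in W_a$, after multiplying on
the left by an element of $\hat\Omega$. Then only $\omega=\t$ contributes.
Expanding $T_uT_{s_1}\cdots T_{s_l}T_\t$, we find:

(a) $D(T_w)$ is the largest number of folds in a closed gallery. One may require
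$u_0\in W_a$, and one may use any reduced expression of $w$.

\begin{prop}\label{count}
If $w\in\tW$, then $\dim X_w(\dot\t)=\frac12(\ell(w)+D(T_w))$.
\end{prop}

Proof. Let $u\in\tW$, $u'=\t\d(u)$ and $Z=(\dot uI\dot wI\cap I\dot u'I)/I$. The
map $\s_\t(i)=\dot\t\s(i)\dot\t^{-1}$ is a Frobenius map of $I$, and for $i\in I$,
$$i\dot uI\in X_w(\dot\t)\iff i^{-1}\s_\t(i)\,\dot u'I\in Z.$$
Replace $I$ by a finite-dimensional quotient, compatible with $\s_\t$, through
which it acts on the cells $I\dot uI/I$ and $I\dot u'I/I$. Its Lang map is finite
and surjective. Its orbit maps onto the two cells have fibres of the same
dimension, since $\ell(u)=\ell(u')$. Therefore
$\dim(X_w(\dot\t)\cap I\dot uI/I)=\dim Z$.

A point of $\dot uI\dot wI/I$ has the form $g_l\dot\t I$ for a unique chain
$\dot uI=g_0I,\dots,g_lI$ with $g_{i-1}^{-1}g_i\in I\dot s_iI$. Define $u_i$ by
$g_i\in I\dot u_iI$. Given $g_{i-1}I$, the choices of $g_iI$ form an affine line.
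If $u_{i-1}s_i>u_{i-1}$, all of them give $u_i=u_{i-1}s_i$. Otherwise one of them
gives $u_i=u_{i-1}s_i$, and the rest give a fold.

So $Z$ is a finite union of locally closed pieces, indexed by the closed galleries
with $u_0=u$. The dimension of a piece is the number of steps that raise the length
plus the number $k$ of folds. Since $\ell(u_l)=\ell(u_0)$, as many steps raise the
length as lower it. Hence this dimension is $(l+k)/2$. Now take the maximum over
$u$. \qed

\section{The upper bound}

\begin{thm}\label{upper}
Let $w\in\tW$ be shrunken. Then

(1) $D(T_w)\le\ell(\eta(w))-\df(w)$.

(2) If $\supp_\d(\eta(w))\ne\bS$, then $D(T_w)=-\infty$.
\end{thm}

\subsection{}\label{path} We first turn galleries into paths. Let $x$ be as in
\S\ref{shr}, and let $w\in W_a\t$ with $\ell(\t)=0$. Put $\g=w\d$ and
$\theta=\t\d$. Note that $\theta e=e$.

Call a hyperplane {\it auxiliary} if it is parallel to a wall and contains the
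barycentre of an alcove. These hyperplanes form a locally finite family, stable
under $\hW$ and $\d$, and none of them is a wall. Choose $a\in\fa$ on none of them.
By \S\ref{shr} (b), $\g a-a\in xC$. Move the midpoint of the segment $[a,\g a]$
slightly into general position. This gives a broken line $\phi:[0,1]\to V$ from
$a$ to $\g a$, with velocity in $xC$, which crosses the walls and the auxiliary
hyperplanes one at a time. Each root is monotone along $\phi$, so no wall is
crossed twice. Hence the alcoves met by $\phi$ are the $s_1\cdots s_i\fa$, for a
reduced expression $w=s_1\cdots s_l\t$.

Let $u_0,\dots,u_l\in W_a$ be a closed gallery for this expression, with $k$ folds.
While $\phi(t)\in s_1\cdots s_i\fa$, put
$$g_t=u_i(s_1\cdots s_i)^{-1},\qquad \pi(t)=g_t\phi(t)\in u_i\fa.$$
The element $g_t$ changes only at the folds. There it is multiplied on the left by
the reflection in the wall that $\pi$ has just reached. So $\pi$ extends to a
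continuous path. Since the gallery is closed,
\[\tag{a} g_1\g=\theta g_0,\qquad\text{and so}\qquad
\pi(1)-e=\bar\theta(\pi(0)-e).\]

For all but finitely many $t$, the vector $\pi(t)-e$ lies in an open Weyl chamber
$A_t$, and the velocity of $\pi$ lies in the chamber $B_t=\bar g_txC$. The wall of a
fold separates $u_i\fa$ from $e$, because $u_is_i<u_i$. Thus $\pi$ approaches it
from the side opposite to $e$. This shows:

(b) At a fold, $A_t$ does not change, and $\bar g_t$ is replaced by
$s_\a\bar g_t$ for a root $\a$ that is positive on $A_t$ and negative on the
incoming chamber $B_t$.

\subsection{} We prove part (1). Let $d(A,B)$ be the number of root hyperplanes
separating two Weyl chambers $A$ and $B$. Recall that $d(A,s_\a B)<d(A,B)$ if
$\ker\a$ separates $A$ from $B$. So by \S\ref{path} (b), each fold lowers
$d(A_t,B_t)$ by at least $1$.

When $\pi(t)-e$ crosses a root hyperplane, it moves to the side containing its
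velocity, which is the side of $B_t$. So each such crossing lowers $d(A_t,B_t)$ by
$1$. There are at least $d(A_0,A_1)$ crossings. Since $A_1=\bar\theta A_0$, we get
\begin{align*}
k+d(A_0,\bar\theta A_0)&\le d(A_0,B_0)-d(A_1,B_1)\\
&=d(A_1,\bar\theta B_0)-d(A_1,B_1)\ \le\ d(B_1,\bar\theta B_0).
\end{align*}
By \S\ref{path} (a) and \S\ref{shr} (a),
$$d(B_1,\bar\theta B_0)=d(xC,\bar\g xC)=\ell(\eta(w)).$$
Finally, write $A_0=x_0C$ and $x_0^{-1}\bar\theta x_0=r\d$, with $x_0,r\in W$. Then
$d(A_0,\bar\theta A_0)=\ell(r)$. As $r$ is a product of $\ell(r)$ reflections,
$$\dim V^{\bar\theta}\ge\dim(V^r\cap V^\d)\ge n-\ell(r).$$
So $d(A_0,\bar\theta A_0)\ge\df(w)$, and $k\le\ell(\eta(w))-\df(w)$. Part (1) now
follows from \S\ref{gal} (a).

\subsection{} We prove part (2). Let $\l_0\ne0$ be the sum of the fundamental
coweights indexed by $\bS-\supp_\d(\eta(w))$, and put $\l=x\l_0$. By \S\ref{shr}
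(a), $\bar\g\l=\l$. Suppose that a closed gallery exists, and put
$$\psi(t)=(\pi(t)-e,\ \bar g_t\l).$$
Between folds, $\psi'(t)=(\phi'(t),\l)>0$, since $\phi'(t)\in xC$ and
$0\ne\l\in x\bar C$. At a fold, $\psi$ jumps by
$-\a(\bar g_t\l)\,(\pi(t)-e,\a^\vee)$, where $\a$ is as in \S\ref{path} (b) and
$g_t$ has its incoming value. This is nonnegative, because $\bar g_t\l$ lies in the
closure of $B_t$. Hence $\psi(1)>\psi(0)$. But \S\ref{path} (a) gives
$\bar g_1\l=\bar\theta\bar g_0\l$ and $\psi(1)=\psi(0)$, a contradiction. \qed

\section{The lower bound}

In this section $G$ is simple. We only use that $\d$ permutes the components of the
Dynkin diagram of $\Sigma$ transitively.

\begin{thm}\label{lower}
If $w\in\tW$ is shrunken and $\supp_\d(\eta(w))=\bS$, then
$D(T_w)\ge\ell(\eta(w))-\df(w)$.
\end{thm}

We need two lemmas.

\begin{lem}\label{ell}
Let $w\in\hW$. If $\bar w\d$ fixes no nonzero vector, then $D(T_w)\ge n-\df(w)$.
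\end{lem}

Proof. Let $w\in W_a\t$ with $\ell(\t)=0$, and put $\theta=\t\d$. The isometry $w\d$
has a fixed point. Let $u\in W_a$ be a shortest element moving it to a point
$p\in\bar\fa$. Let $W_K$ be the stabilizer of $p$ in $W_a$, and $w_K$ its longest
element. Then $u$ is shortest in $W_Ku$.

Write $u(w\d)u^{-1}=r\theta$ with $r\in W_a$; that is, $uw=r\t\d(u)$. We have
$r\theta p=p$ and $\theta p\in\bar\fa$. As $\bar\fa$ meets each $W_a$-orbit once,
$\theta p=p$ and $r\in W_K$. So $\theta$ normalizes $K$. Hence $\t\d(u)$ is shortest
in $W_K\t\d(u)$, and $w_K\t\d(u)=\t\d(w_Ku)$. Since $T_{w_K}T_s\succeq zT_{w_K}$ for
$s\in K$,
$$T_{w_Ku}T_w\succeq T_{w_K}T_{uw}=T_{w_K}T_rT_{\t\d(u)}
\succeq z^{\ell(r)}T_{\t\d(w_Ku)}.$$
Thus $D(T_w)\ge\ell(r)$. By hypothesis $V^{\bar r}\cap V^{\bar\theta}=0$, so
$\ell(r)\ge\operatorname{codim}V^{\bar r}\ge\dim V^{\bar\theta}=n-\df(w)$. \qed

\subsection{}\label{cox} For a $\d$-stable $J\subseteq\bS$, a {\it twisted Coxeter
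element} of $W_J$ is a product $c$ of simple reflections, one from each $\d$-orbit
in $J$. The simple coroots are linearly independent, so

(a) a vector fixed by $c$ is fixed by each factor of $c$.

If $J=\bS$, then $c\d$ fixes no nonzero vector. Indeed, let $c\d\xi=\xi$. Then
$\xi-\d\xi=(c-1)\d\xi$ has $\d$-average zero and is a combination of simple coroots
from distinct orbits, so it vanishes. Thus $\xi$ is fixed by $\d$ and by $c$, and
$\xi=0$ by (a).

\begin{lem}\label{word}
Let $s_1,\dots,s_k$ be any sequence in $\bS$, and let $J$ be the union of the
$\d$-orbits of its terms. Let $m=t^\l c\in\hW$, where $c$ is a twisted Coxeter
element of $W_{\bS-J}$, and assume that $m\fa\subseteq C$. Then
$$D(T_mT_{s_1}\cdots T_{s_k})\ge k+\ell(c)-\df(m).$$
\end{lem}

Proof. We use induction on $k$. The case $k=0$ follows from Lemma \ref{ell} and
\S\ref{cox}. Let $k>0$.

For $s\in J$, the root $\beta=c\a_s$ involves $\a_s$ with coefficient $1$, so it is
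positive. The wall between $m\fa$ and $ms\fa$ is $\beta=\beta(\l)$, and
$\beta>\beta(\l)$ on $m\fa$. As $\l$ is dominant, $s$ is of one of two types.

(i) $\beta(\l)\ge1$. Then $ms<m$ and $ms\fa\subseteq C$.

(ii) $\beta(\l)=0$. Then this wall bounds $C$, so $\beta$ is simple and
$\beta=\a_s$. Hence $sm=ms>m$ and $T_mT_s=T_sT_m$.

Suppose that every $s\in J$ has type (ii). By \S\ref{cox} (a), no element of $J$ is
joined in the Dynkin diagram to a factor of $c$. As $J$ is $\d$-stable, none is
joined to $\bS-J$. So $J=\bS$, $c=1$ and $\l=0$. The assertion then follows from
$T_{w_0}T_{s_1}\cdots T_{s_k}\succeq z^kT_{w_0}$.

Now suppose that some element of $J$ has type (i). If $s_1$ has type (ii), then by
\S\ref{trace} (a) we may replace the sequence by $s_2,\dots,s_k,\d(s_1)$. Iterating
this rotation would bring every element of $J$ to the front, so we may assume that
$s_1$ has type (i). Then
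$$T_mT_{s_1}=zT_m+T_{ms_1}.$$
If the $\d$-orbit of $s_1$ meets $\{s_2,\dots,s_k\}$, keep the first term and apply
the induction hypothesis to $m$. Otherwise keep the second term and apply it to
$ms_1=t^\l(cs_1)$. \qed

\subsection{} We prove Theorem \ref{lower}. With $x,y,o$ as in \S\ref{shr}, put
$w_1=t^oxw_0$ and $w_2=(t^ox)^{-1}w$. Then $w=w_1w_0w_2$. By \S\ref{shr} (b), both
$w_1^{-1}\fa$ and $w_2\fa$ lie in $C$. So in the sequence
$$w_1^{-1}\fa,\quad\fa,\quad w_0\fa,\quad w_0w_2\fa,$$
the walls $\a=j$ ($\a$ positive) separating consecutive terms have $j>0$, $j=0$ and
$j<0$ respectively. No wall occurs twice, and hence $T_w=T_{w_1}T_{w_0}T_{w_2}$.

Write $w_2\d(w_1)=x't^\l y'$ with $x',y'\in W$ and $t^\l y'\fa\subseteq C$. Then
$\l$ is dominant, and $\df(t^\l)=\df(w)$ by \S\ref{kott}. Comparing linear parts
gives
\[\tag{a} x'\cdot y'w_0=y\d(x)=\d(\eta(w)).\]
Using $T_{w_0}=T_{y'^{-1}}T_{y'w_0}$ and \S\ref{trace}, we get
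\begin{align*}
D(T_w)=D(T_{w_2}T_{\d(w_1)}T_{w_0})
&\ge D(T_{x'}T_{t^\l y'}T_{y'^{-1}}T_{y'w_0})\\
&\ge D(T_{x'}T_{t^\l}T_{y'w_0})=D(T_{t^\l}T_{y'w_0}T_{\d(x')}).
\end{align*}
Concatenate reduced words for $y'w_0$ and $\d(x')$. By (a), the resulting sequence
has at least $\ell(\eta(w))$ terms and meets every $\d$-orbit in $\bS$. Apply Lemma
\ref{word} to it, with $m=t^\l$. \qed

\section{The conjecture of G\"ortz, Haines, Kottwitz and Reuman}

\begin{thm}\label{main}
Let $G$ be simple, let $w$ lie in the lowest two-sided cell of $\tW$, and let
$b\in G(L)$ be basic with $\kappa(b)=\kappa(w)$. Then $X_w(b)\ne\emptyset$ if and
only if $\supp_\d(\eta(w))=\bS$. In that case
$$\dim X_w(b)=\tfrac12\bigl(\ell(w)+\ell(\eta(w))-\df(b)\bigr).$$
\end{thm}

Proof. By \S\ref{kott} and Proposition \ref{count}, we have $\df(b)=\df(w)$ and
$\dim X_w(b)=\frac12(\ell(w)+D(T_w))$. By Theorems \ref{upper} and \ref{lower},
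$D(T_w)$ equals $\ell(\eta(w))-\df(w)$ if $\supp_\d(\eta(w))=\bS$, and $-\infty$
otherwise. \qed

\begin{rmk}
This contains both the lower bound of \cite[Theorem 12.1]{He14} and the equality of
\cite[Corollary 12.2]{He14}, where $\d$ is assumed to be trivial.
\end{rmk}

\end{document}
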